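\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathscr F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cg}{\check{\mathfrak g}}
\newcommand{\ce}{\check e}
\newcommand{\cf}{\check f}
\newcommand{\cb}{\check\beta}
\newcommand{\ca}{\check\alpha}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
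\DeclareMathOperator{\hc}{hc}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title{Kostant principal filtration and a polynomial lift to the Langlands dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chevalley projection and the Harish-Chandra projection, followed by evaluation
at $\rho$, each define a filtration on the Cartan subalgebra of a complex simple
Lie algebra. These two filtrations are equal by theorems of Rohr and Joseph.
Kusumastuti and Moreau compared them directly in types $A$ and $C$ by means of
weighted paths. We give a short proof of the equality, valid in all types and
without any case distinction. We lift the Harish-Chandra image of an invariant to
a rational map with values in the Langlands dual Lie algebra, show by a Weyl group
symmetry that the lift has no poles, and count degrees.
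\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\n_-\oplus\h\oplus\n_+$ be a complex simple Lie algebra of rank $r$.
This paper compares three filtrations on $\h$, which come from the Langlands dual
of $\g$, from the symmetric algebra and from the enveloping algebra. Our purpose
is to simplify the proof of the main theorem of Kusumastuti and Moreau \cite{KM},
which states that the last two agree for $\fsl_{r+1}$ and $\fsp_{2r}$. The
argument makes no use of the type of $\g$, so it also reproves the theorems of
Rohr and Joseph recalled below.

\subsection{The principal filtration}
Write $\Delta\supset\Delta_+$ for the roots and the positive roots,
$\beta_1,\dots,\beta_r$ for the simple roots, $\ca\in\h$ for the coroot of
$\alpha$, and $\rho$ for half the sum of the positive roots. For $x\in\h^*$ put
$x_i=\langle x,\cb_i\rangle$. The Weyl group $W$ is generated by the reflections
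$s_ix=x-x_i\beta_i$. A non-degenerate invariant form $B_\g$ on $\g$ gives an
isomorphism $x\mapsto x^\sharp$ from $\h^*$ to $\h$.

The Langlands dual $\cg$ has Cartan subalgebra $\h^*$, and its roots are the
coroots $\ca$. Its Chevalley generators $\ce_i,\cf_i$ satisfy
\begin{equation}\label{eq:chev}
[x,\ce_i]=x_i\ce_i,\qquad [x,\cf_i]=-x_i\cf_i,\qquad
[\ce_i,\cf_j]=\delta_{ij}\beta_i\qquad(x\in\h^*).
\end{equation}
With $\ce=\ce_1+\dots+\ce_r$, the \emph{principal filtration} is given by
\[
\check\F^{(m)}\h=K_m^\sharp,\qquad\text{where}\quad
K_m=\{x\in\h^*\mid(\ad\ce)^{m+1}x=0\}.
\]
Let $m_1\leqslant\dots\leqslant m_r$ be the exponents of $W$. By \cite{Kos59}, a
principal $\fsl_2$-subalgebra splits $\cg$ into simple modules of dimensions
$2m_i+1$. Hence
\begin{equation}\label{eq:dim}
\dim K_m=\#\{i\mid m_i\leqslant m\}.
\end{equation}

\subsection{The symmetric filtration}\label{sub:sym}
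Let $\Ch\colon S(\g)\to S(\h)$ be the projection along $(\n_-+\n_+)S(\g)$, and
let $\ev_x\colon S(\h)\to\C$ be evaluation at $x\in\h^*$. As $\Ch$ is
$\h$-equivariant, each $a\in(S(\g)\otimes\g)^\g$ defines a polynomial map
$\bar F_a\colon\h^*\to\h^*$ by
\[
\bar F_a(x)^\sharp=\big((\ev_x\circ\Ch)\otimes1\big)(a).
\]
If $S^m(\g)$ denotes the elements of degree at most $m$, the \emph{symmetric
filtration} is
\[
\F_S^{(m)}\h=\{\bar F_a(\rho)^\sharp\mid a\in(S^m(\g)\otimes\g)^\g\}.
\]
Let $p_1,\dots,p_r$ be homogeneous generators of $S(\g)^\g$, with
$\deg p_i=m_i+1$. Their differentials are linearly independent at every regular
element \cite{Kos63}. In particular, $\F_S^{(m)}\h$ contains the linearly
independent vectors $\dd p_i(\rho)$ with $m_i\leqslant m$. The equality of the
symmetric and principal filtrations is due to Rohr \cite{Rohr}.

\subsection{The enveloping filtration}
Let $\hc\colon U(\g)\to S(\h)$ be the projection along $\n_-U(\g)+U(\g)\n_+$.
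Each $u\in(U(\g)\otimes\g)^\g$ defines a polynomial map $F_u\colon\h^*\to\h^*$ by
\[
F_u(x)^\sharp=\big((\ev_{x-\rho}\circ\hc)\otimes1\big)(u).
\]
Because of the shift, evaluation at $\rho$ corresponds to $x=2\rho$. If $U^m(\g)$
denotes the standard filtration, the \emph{enveloping filtration} is therefore
\[
\F_U^{(m)}\h=\{F_u(2\rho)^\sharp\mid u\in(U^m(\g)\otimes\g)^\g\}.
\]
Joseph \cite{Jos1,Jos2} proved that it equals the principal filtration. His proof
rests on a detailed study of the action of the Bernstein--Gelfand--Gelfand
operators on Zhelobenko invariants, which is markedly harder outside the simply
laced case.

\subsection{The Clifford filtration}
The question originates in a conjecture of Kostant. It asserts that the primitive
invariants of the Clifford algebra of $\g$ induce the principal filtration on
$\h$. Bazlov \cite{Baz} proved it in type $A$. Alekseev and Moreau \cite{AM}
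identified this Clifford filtration with the enveloping one, which together with
Joseph's work settles the conjecture. We shall not use Clifford algebras.

\subsection{Main results and strategy}
We prove the following statement.

\begin{theorem}\label{th:main}
For every complex simple Lie algebra $\g$ and every $m\in\Z_{\geqslant0}$,
\[
\F_S^{(m)}\h=\F_U^{(m)}\h=\check\F^{(m)}\h .
\]
\end{theorem}

For $\fsl_{r+1}$ and $\fsp_{2r}$, the first equality is the main theorem of
\cite{KM}. The proof given there sums over weighted paths in the crystal of the
standard representation, separately in the two types, and it appeals to \cite{AM}
to see that the enveloping filtration exhausts $\h$. We replace both steps by one
identity.

The \emph{symbol} of $u\in U^m(\g)\otimes\g$ is its image in
$(U^m(\g)/U^{m-1}(\g))\otimes\g$, viewed as a homogeneous element of degree $m$
of $S(\g)\otimes\g$.

\begin{theorem}\label{th:key}
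Let $u\in(U^m(\g)\otimes\g)^\g$ have symbol $a$. Then
$(\ad\ce)^{m+1}\bar F_a(\rho)=0$, and
\begin{equation}\label{eq:key}
(\ad\ce)^mF_u(t\rho)=\prod_{j=1}^m\Big(t-\frac1j\Big)\cdot(\ad\ce)^m\bar F_a(\rho)
\qquad\text{for all }t\in\C .
\end{equation}
\end{theorem}

Taking $t=2$, and recalling that $K_{-1}=0$, we get
\begin{equation}\label{eq:cong}
\bar F_a(\rho)\in K_m,\qquad F_u(2\rho)-c_m\bar F_a(\rho)\in K_{m-1},
\qquad\text{where }c_m=\prod_{j=1}^m\Big(2-\frac1j\Big)\neq0 .
\end{equation}

\begin{proposition}\label{pr:red}
Theorem~\ref{th:main} follows from Theorem~\ref{th:key}.
\end{proposition}

\begin{proof}
Transport the filtrations to $\h^*$, where we denote them by $\F_S^{(m)}$,
$\F_U^{(m)}$ and $K_m$. All three are zero for $m=-1$. The symmetrization map
$\sym\colon S(\g)\to U(\g)$ is $\g$-equivariant. So every homogeneous
$a\in(S(\g)\otimes\g)^\g$ of degree $m$ is the symbol of an invariant, namely
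$(\sym\otimes1)(a)$, and \eqref{eq:cong} applies to it.

It follows that $\F_S^{(m)}\subset K_m$. By \eqref{eq:dim} and \S\ref{sub:sym},
this is an equality. It also follows from \eqref{eq:cong} that
$\F_U^{(m)}\subset K_m$. Suppose inductively that $\F_U^{(m-1)}=K_{m-1}$. Since
$c_m\ne0$, \eqref{eq:cong} shows that $\F_U^{(m)}$ contains $\bar F_a(\rho)$ for
all homogeneous invariants $a$ of degree $m$. Together with
$K_{m-1}=\F_S^{(m-1)}$, these vectors span $\F_S^{(m)}=K_m$. Hence
$\F_U^{(m)}=K_m$.
\end{proof}

To prove Theorem~\ref{th:key}, we extend $F_u$ by a recursion on the height to a
rational map $A\colon\h^*\to\cg$. Its component of height $j$ has degree at most
$m-j$, and along the line $\C\rho$ it is proportional to $(\ad\ce)^jF_u$. The
whole point is to show that $A$ has no poles. Apart from the two classical results
of Kostant quoted above, we use only the Poincar\'e--Birkhoff--Witt theorem and
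basic facts on root systems and Verma modules.

The closest earlier argument is Joseph's, and two ideas come from it. The first
is to start from the relation of Lemma~\ref{lem:rank1}, which is a form of
\cite[Proposition~3.3]{Jos2}. The second is to attach to $F_u$ further
polynomials of decreasing degrees, indexed by roots; our recursion should be
compared with \cite[\S\S6--8]{Jos1}. Joseph produces these polynomials with
divided differences and must then determine the relations among them. Here the
relations are the definition, and polynomiality follows from the intertwining
identity of Lemma~\ref{lem:int}. That identity, and its use to remove the poles,
are what this paper adds.

Section~\ref{sec:gen} contains the two lemmas just mentioned, both of which are
computations with a single simple root. Theorem~\ref{th:key} is proved in
Section~\ref{sec:proof}. In Appendix~\ref{app} we recover the polynomiality
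statements of \cite{KM} in types $A$ and $C$.

\section{General setting and two computations in rank one}\label{sec:gen}

The first computation takes place in $\g$. The method, which compares two
singular vectors of a Verma module, is the usual one for Harish-Chandra's theorem
on the centre. It also underlies the dynamical Weyl group \cite{EV}.

\begin{lemma}\label{lem:rank1}
Let $u\in(U(\g)\otimes\g)^\g$ and $F=F_u$. For all $i$ and all $x\in\h^*$,
\begin{equation}\label{eq:rank1}
(x_i-1)\big(F(x)-F(s_ix)\big)=x_i\,\langle F(x),\cb_i\rangle\,\beta_i .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are polynomial in $x$, so we may assume that $n=x_i$ is a positive
integer. Contracting the second factor of $u$ with $B_\g$ gives a linear map
$\phi\colon\g\to U(\g)$ such that $[z,\phi(y)]=\phi([z,y])$ for $y,z\in\g$. If
$y\in\h$, then $\phi(y)$ has weight zero, so
$\phi(y)-\hc(\phi(y))\in U(\g)\n_+$. Thus $\phi(y)$ multiplies any vector of
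weight $\lambda-\rho$ killed by $\n_+$ by the scalar $\langle F(\lambda),y\rangle$.

Let $(e,\cb_i,f)$ be an $\fsl_2$-triple of $\g$ for the root $\beta_i$, and let
$v$ be the generator of the Verma module of highest weight $x-\rho$. The vector
$f^nv$ is nonzero, is killed by $\n_+$, and has weight $s_ix-\rho$. The weight
space containing $fv$ is a line, so $\phi(f)v=c\,fv$ for some $c\in\C$. Applying
$e$, and using $[e,\phi(f)]=\phi(\cb_i)$ and $efv=(n-1)v$, we obtain
\[
\langle F(x),\cb_i\rangle=(n-1)c .
\]
Next, for $y\in\h$ we have $[\phi(y),f]=-\langle\beta_i,y\rangle\phi(f)$, and
$\phi(f)$ commutes with $f$. Therefore
\[
\phi(y)f^nv=f^n\phi(y)v-n\langle\beta_i,y\rangle f^{n-1}\phi(f)v ,
\]
which says that $F(s_ix)=F(x)-nc\,\beta_i$. Eliminating $c$ gives
\eqref{eq:rank1}.
\end{proof}

The second computation takes place in $\cg$. Let $\pi$ be the endomorphism of
$\cg$ which is zero on $\h^*$ and the identity on every root space. Let $N_i$ be
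the endomorphism which sends $\ce_i$ to $\cf_i$ and is zero on $\h^*$ and on all
the other root spaces. For $x\in\h^*$, define
\[
T(x)=\ad(x+\ce)-\pi,\qquad G_i(x)=\exp(x_i\ad\cf_i)+x_iN_i .
\]
Since $\ad\cf_i$ is nilpotent, $G_i(x)$ is polynomial in $x$.

\begin{lemma}\label{lem:int}
For all $i$ and all $x\in\h^*$, we have $G_i(x)\,T(x)=T(s_ix)\,G_i(x)$.
\end{lemma}

\begin{proof}
Let $g$ be the automorphism $\exp(x_i\ad\cf_i)$ of $\cg$. By \eqref{eq:chev}, it
fixes $\ce_j$ for $j\ne i$, and
\[
g(y)=y+x_iy_i\cf_i\quad(y\in\h^*),\qquad
g(\ce_i)=\ce_i-x_i\beta_i-x_i^2\cf_i .
\]
This gives the classical identity $g(x+\ce)=s_ix+\ce$, and hence
\[
g\,T(x)-T(s_ix)\,g=[\pi,g].
\]
The operator $N_i$ commutes with $\pi$. Moreover $N_i\ad(x)=\ad(s_ix)N_i$,
because $[x,\ce_i]=x_i\ce_i$ and $[s_ix,\cf_i]=x_i\cf_i$. Hence
\[
N_i\,T(x)-T(s_ix)\,N_i=[N_i,\ad\ce].
\]
It remains to see that $[\pi,g]+x_i[N_i,\ad\ce]=0$. This is read from the
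following table of values, where $z$ is a root vector for a root
$\gamma\ne\cb_i$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & \ y\in\h^*\ & \ \ce_i\ & \ z\ \\ \hline
{[\pi,g]} & x_iy_i\cf_i & x_i\beta_i & 0\\
{[N_i,\ad\ce]} & -y_i\cf_i & -\beta_i & 0
\end{array}
\]
For the last column, $g(z)$ has no component in $\h^*$, since $\gamma$ is not a
positive multiple of $\cb_i$. Also $[\ce,z]$ has no component along $\ce_i$,
since $\cb_i-\cb_j$ is never a root.
\end{proof}

\section{The proof for all types}\label{sec:proof}

Fix $u\in(U^m(\g)\otimes\g)^\g$ with symbol $a$, and put $F=F_u$. The map $\hc$
preserves the filtrations and its associated graded map is $\Ch$. So $F$ has
degree at most $m$, and its homogeneous part of degree $m$ is $\bar F_a$.

Grade $\cg=\bigoplus_{j\in\Z}\cg_j$ by the height, so that $\cg_0=\h^*$,
$\ce\in\cg_1$, and $\ad\rho$ acts on $\cg_j$ as $j$. The operator
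$D(x)=\ad x-\pi$ is zero on $\cg_0$ and acts on the root space of $\ca$ as the
scalar $\langle x,\ca\rangle-1$. Define rational maps $A_j\colon\h^*\to\cg_j$ by
\begin{equation}\label{eq:rec}
A_0=F,\qquad D(x)A_j(x)=-[\ce,A_{j-1}(x)]\quad(j\geqslant1),
\end{equation}
and let $A=\sum_{j\geqslant0}A_j$, a finite sum. The only denominators that occur
are products of the $\langle x,\ca\rangle-1$ with $\alpha\in\Delta_+$. For
instance,
\begin{equation}\label{eq:A1}
A_1(x)=\sum_{i=1}^r\frac{\langle F(x),\cb_i\rangle}{x_i-1}\,\ce_i .
\end{equation}

\begin{example}
If $u\in\g\otimes\g$ is the Casimir tensor, then $F(x)=x-\rho$ and
$A(x)=x-\rho+\ce$.
\end{example}

\begin{proposition}\label{pr:poly}
The map $A$ is polynomial.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of $x\in\h^*$ such that $\langle x,\ca\rangle\ne1$ for
all $\alpha\in\Delta$. It is open, dense and $W$-stable. Let $x\in\Omega$. A
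vector $Z=\sum_jZ_j$ of $\cg$ lies in the kernel of $T(x)=D(x)+\ad\ce$ if and
only if $D(x)Z_j=-[\ce,Z_{j-1}]$ for all $j\in\Z$. Since $D(x)$ is invertible on
$\cg_j$ for $j\neq0$, these equations force $Z_j=0$ for $j<0$, leave $Z_0$ free,
and determine the $Z_j$ with $j>0$ from $Z_0$. So $A(x)$ is the only vector of
$\ker T(x)$ whose component in $\h^*$ is $F(x)$.

By Lemma~\ref{lem:int}, the vector $G_i(x)A(x)$ lies in $\ker T(s_ix)$. Only
$A_0(x)$ and the $\ce_i$-term of \eqref{eq:A1} contribute to its component in
$\h^*$. This component is therefore
\[
F(x)+x_i\,\frac{\langle F(x),\cb_i\rangle}{x_i-1}\,[\cf_i,\ce_i]
=F(x)-\frac{x_i\langle F(x),\cb_i\rangle}{x_i-1}\,\beta_i=F(s_ix),
\]
where the last equality is Lemma~\ref{lem:rank1}. By uniqueness,
\[
A(s_ix)=G_i(x)A(x)
\]
on $\Omega$, hence as rational maps. Since $G_i$ is polynomial, the set of points
at which $A$ is regular is stable under each $s_i$, and so under $W$. This set
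contains every $x$ such that $\operatorname{Re}\langle x,\ca\rangle\leqslant0$
for all $\alpha\in\Delta_+$, because no denominator vanishes there. Every
$W$-orbit contains such a point. Thus $A$ is regular on all of $\h^*$, that is,
polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:key}]
By \eqref{eq:rec}, each coordinate of $A_j$, multiplied by a polynomial of degree
one, is a linear combination of the coordinates of $A_{j-1}$. All these
coordinates are polynomials by Proposition~\ref{pr:poly}, so
$\deg A_j\leqslant m-j$. In particular $A_m$ is constant and $A_{m+1}=0$, and
then \eqref{eq:rec} gives $[\ce,A_m]=0$.

For $j\geqslant1$, the operator $D(t\rho)$ acts on $\cg_j$ as $jt-1$. Hence
$[\ce,A_{j-1}(t\rho)]=(1-jt)A_j(t\rho)$, and
\[
(\ad\ce)^mF(t\rho)=\prod_{j=1}^m(1-jt)\cdot A_m .
\]
Comparing the coefficients of $t^m$, we find
$(\ad\ce)^m\bar F_a(\rho)=(-1)^m\,m!\,A_m$. The last two equalities give
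\eqref{eq:key}, and $[\ce,A_m]=0$ gives $(\ad\ce)^{m+1}\bar F_a(\rho)=0$.
\end{proof}

By Proposition~\ref{pr:red}, this completes the proof of Theorem~\ref{th:main}.

\begin{remark}
The value $t=2$ was used only through $c_m\neq0$, and $K_m=\h^*$ for
$m\geqslant m_r$. The enveloping filtration is thus unchanged if one evaluates at
$(t-1)\rho$ instead of $\rho$, for any
$t\notin\{1,\frac12,\dots,\frac1{m_r}\}$; compare \cite[\S4.1]{Jos2}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AM}
A.~Alekseev and A.~Moreau.
On the Kostant conjecture for Clifford algebras.
\emph{C. R. Math. Acad. Sci. Paris}, 350:13--18, 2012.

\bibitem{Baz}
Y.~Bazlov.
\emph{Exterior powers of the adjoint representation of a semisimple Lie algebra}.
PhD thesis, Weizmann Institute of Science, 2003.

\bibitem{EV}
P.~Etingof and A.~Varchenko.
Dynamical Weyl groups and applications.
\emph{Adv. Math.}, 167:74--127, 2002.

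\bibitem{Jos1}
A.~Joseph.
Zhelobenko invariants, Bernstein--Gelfand--Gelfand operators and the analogue
Kostant Clifford algebra conjecture.
\emph{Transform. Groups}, 17:781--821, 2012. Numbering as in arXiv:1109.5854.

\bibitem{Jos2}
A.~Joseph.
Analogue Zhelobenko invariants, Bernstein--Gelfand--Gelfand operators and the
Kostant Clifford algebra conjecture.
\emph{Transform. Groups}, 17:823--833, 2012. Numbering as in arXiv:1111.3508.

\bibitem{Kos59}
B.~Kostant.
The principal three-dimensional subgroup and the Betti numbers of a complex
simple Lie group.
\emph{Amer. J. Math.}, 81:973--1032, 1959.

\bibitem{Kos63}
B.~Kostant.
Lie group representations on polynomial rings.
\emph{Amer. J. Math.}, 85:327--404, 1963.

\bibitem{KM}
N.~Kusumastuti and A.~Moreau.
Kostant principal filtration and paths in weight lattices.
arXiv:2001.06091, 2020.

\bibitem{Rohr}
R.~P. Rohr.
Principal basis in Cartan subalgebra.
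\emph{J. Lie Theory}, 20:673--687, 2010.

\end{thebibliography}

\appendix

\section{Coordinates in types $A$ and $C$}\label{app}

In \cite[\S1.5]{KM}, the main theorem is deduced from two statements about the
coordinates of certain explicit invariants. They are not needed above, but they
follow at once from \eqref{eq:cong}.

For $\g=\fsl_{r+1}$, take $B_\g(y,z)=\tr(yz)$ and $(\kappa,b)=(1,r/2)$. For
$\g=\fsp_{2r}$, take $B_\g(y,z)=\frac12\tr(yz)$ and $(\kappa,b)=(2,r)$. Let
$q_m\in S(\g)^\g$ correspond, through $B_\g$, to the function
$y\mapsto\tr(y^{m+1})/(m+1)!$. Put $a_m=\dd q_m$ and $u_m=(\sym\otimes1)(a_m)$.
In type $C$ we assume that $m$ is odd, since otherwise $q_m=0$. Let
$\varpi_1,\dots,\varpi_r$ be the fundamental weights.

\begin{corollary}
For $m\geqslant1$, there are polynomials $\bar Q_m,\hat Q_m\in\C[X]$, both of
degree exactly $m-1$, such that
\[
\bar F_{a_m}(\rho)=\frac1{m!}\sum_{k=1}^r\bar Q_m(k)\,\varpi_k,\qquad
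F_{u_m}(2\rho)=\frac1{m!}\sum_{k=1}^r\hat Q_m(k)\,\varpi_k .
\]
Moreover, $\bar Q_1=\hat Q_1=\kappa$.
\end{corollary}

\begin{proof}
We have
$m!\,\langle\bar F_{a_m}(\rho),\cb_k\rangle=\tr\big((\rho^\sharp)^m\cb_k\big)$.
The diagonal entries of $\rho^\sharp$ are the numbers $b+1-k$ with
$1\leqslant k\leqslant r+1$ in type $A$, and $\pm(b+1-k)$ with
$1\leqslant k\leqslant r$ in type $C$. So the first formula holds with
\[
\bar Q_m(X)=\kappa\big((b+1-X)^m-(b-X)^m\big).
\]
In both types $q_{m_1},\dots,q_{m_r}$ generate $S(\g)^\g$. By \eqref{eq:dim},
\eqref{eq:cong} and \S\ref{sub:sym}, the vectors $\bar F_{a_{m_i}}(\rho)$ with
$m_i<m$ form a basis of $K_{m-1}$. By \eqref{eq:cong} again, we may take for
$\hat Q_m$ the sum of $c_m\bar Q_m$ and a linear combination of the
$\bar Q_{m_i}$ with $m_i<m$. This polynomial has degree $m-1$ because
$c_m\ne0$, and $\hat Q_1=\bar Q_1=\kappa$ because $c_1=1$.
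\end{proof}

\end{document}
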